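\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\defect}{def}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\oo}{\mathfrak o}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Affine Deligne-Lusztig varieties for Kac-Moody groups]
{Dimensions of affine Deligne-Lusztig varieties for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix a finite field $k$ of cardinality $q$, with algebraic closure $\bar k$. Put $F=k((\epsilon))$, $L=\bar k((\epsilon))$ and $\oo=\bar k[[\epsilon]]$. Let $\sigma$ act on $L$ by raising coefficients to the $q$-th power.

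Let $G$ be the split minimal Kac-Moody group over $k$ attached to a symmetrizable root datum whose simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$ ($i\in I$) are linearly independent. We write $A$ for its torus, $W$ for its Weyl group and $Q^\vee$ for its coroot lattice, and we choose $\rho\in X^*(A)_{\mathbb Q}$ with $\pair{\rho}{\alpha_i^\vee}=1$ for all $i$. Split reductive groups are the case of finite $W$. Let $K\subset G(L)$ be the usual analog of $G(\oo)$ (see \ref{sub.not}), and put $X=G(L)/K$. For $b\in G(L)$ and a dominant coweight $\mu$, put
\[
X_\mu(b)=X^G_\mu(b)=\{x\in G(L)/K: x^{-1}b\sigma(x)\in K\epsilon^\mu K\}.
\]

For reductive $G$, G\"ortz, Haines, Kottwitz and Reuman proved that $X_\mu(\epsilon^\nu)$, if non-empty, is equidimensional of dimension $\pair{\rho}{\mu-\nu_{\dom}}$ \cite[2.15.1, 2.17.1]{GHKR}. They also reduced Rapoport's formula for general $b$ to a case settled by Viehmann \cite{Vie06}. The reductive theory has since been completed: see \cite{KR,Gas} for non-emptiness, \cite{HV11,HV12} for equidimensionality, \cite{Nie,ZZ} for the Chen-Zhu conjecture on irreducible components, and \cite{Ham,Zhu,Tak} for unramified groups and mixed characteristic.

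In this paper we remove the hypothesis that $W$ be finite. Then $X$ is no longer exhausted by projective Schubert varieties, and the $K$-orbits are in general infinite dimensional, so even the finiteness of $\dim X_\mu(b)$ needs proof. The closest earlier work in this setting concerns the Satake isomorphism \cite{GR,BGR} and its geometric form, due to Bouthier and Vasserot \cite{BV}. The Deligne-Lusztig varieties of \cite{HS} lie in the flag variety of a Kac-Moody group and are different objects.

Let $M$ be a standard Levi subgroup of finite type, with simple roots indexed by $I_M\subset I$. It is a split reductive group. Every element of $M(L)$ is $\sigma$-conjugate to a basic element of a standard Levi subgroup of $M$, so we consider a basic $b\in M(L)$. This covers all $b\in A(L)$, and all $b$ when $G$ is reductive. The Kottwitz invariant $\eta_M(b)$ lies in $\Lambda_M=X_*(A)/Q_M^\vee$. The Newton point $\nu$ of $b$ is the $W_M$-average of any coweight in the class $\eta_M(b)$. Let $\lambda_b$ be the coweight in this class for which
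\[
\nu-\lambda_b=\sum_{i\in I_M}c_i\alpha_i^\vee,\qquad 0\le c_i<1.
\]
Let $J$ be the $\sigma$-centralizer of $b$ in $M$, and let $\defect(b)$ be the $F$-rank of $M$ minus that of $J$. We write $m_\mu(\gamma)$ for the multiplicity of $\gamma$ in the irreducible module of highest weight $\mu$ for the dual complex Kac-Moody algebra, and we call $\gamma$ a \emph{weight of $\mu$} if $m_\mu(\gamma)>0$. A dominant rational coweight is \emph{spherical} if its stabilizer in $W$ is finite.

The dimension of a subset of $X$ is defined in \ref{sub.dim} by means of algebraic families. To speak of irreducible components we use the maps $\pi_n:X\to X_n$ given by the Iwasawa decomposition (see \ref{sub.P}). Here $X_n$ is the affine Grassmannian of a finite dimensional quotient of the negative parabolic subgroup with Levi factor $M$.

\begin{theorem}\label{thm.main}
Let $\mu$ be any dominant coweight, and let $b$ be as above.
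\begin{enumerate}
\item $X_\mu(b)$ is non-empty if and only if $\mu-\lambda_b\in Q^\vee$ and $\nu$ lies in the convex hull of $W\mu$.
\end{enumerate}
Assume that $X_\mu(b)$ is non-empty, and let $\nu_{\dom}$ be the dominant element of $W\nu$.
\begin{enumerate}
\item[(2)] There is an equality
\[
\dim X_\mu(b)=\pair{\rho}{\mu-\nu_{\dom}}-\tfrac12\defect(b).
\]
\item[(3)] Suppose that $\nu_{\dom}$ is spherical, and arrange, as one may, that $\nu$ is dominant with centralizer $M$. For large $n$ the map $\pi_n$ identifies $X_\mu(b)$ with a locally closed subscheme $Z_n\subset X_n$, locally of finite type, whose perfection is independent of $n$. It is equidimensional of the dimension in \textup{(2)}, and $J(F)$ has exactly $m_\mu(\lambda_b)$ orbits on its irreducible components.
\item[(4)] In general, after conjugating $b$, the set $X_\mu(b)$ is the product of a non-empty discrete set with $X_\mu^{G'}(b)$, for a Levi subgroup $G'$ to which \textup{(3)} applies.
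\end{enumerate}
\end{theorem}

The substance lies in parts (2)--(4). Like the definition of equidimensionality in \cite[2.17]{GHKR}, part (3) treats the Iwasawa strata separately; we do not glue them together. The reductive case for basic $b$ is an input to the proof.

One would like a formula $\pair{\rho}{\mu}-c(b)$, with $c(b)$ finite, for every $b\in G(L)$. The next result shows that there is none when $W$ is infinite.

\begin{theorem}\label{thm.inf}
Let $\mu$ be spherical and let $w\in W$. Then $X_\mu(\epsilon^\mu\dot w)$ is finite dimensional if and only if $w$ has finite order.
\end{theorem}

This is all that we prove about elements not $\sigma$-conjugate into a Levi subgroup of finite type.

The plan of the proof is that of \cite{GHKR}: a Lang map compares $X_\mu(b)$ with Mirkovi\'c-Vilonen intersections, whose dimensions are found by counting points. The use of purity to obtain equidimensionality comes from \cite{HV11}. Two new problems arise. The Lang map lives on an infinite dimensional group, and we must show that a finite dimensional quotient sees everything (section \ref{sec.MV}). Moreover, it can be inverted only in a completion of $G$, and we must show that the resulting points belong to $X$ (section \ref{sec.min}).

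\section{The affine Grassmannian of a Kac-Moody group}

\subsection{Preliminaries}\label{sub.not}
Let $\hat G$ be Mathieu's group ind-scheme, completed in the negative direction, and let $U\subset\hat G$ be the pro-unipotent subgroup attached to the \emph{negative} roots. For a field $E\supset k$, let $U^+(E)\subset G(E)$ be generated by the positive real root subgroups. Choose representatives $\dot w\in G(k)$ of the elements of $W$. Let $K_0$ be generated by $A(\oo)$ and the $\oo$-points of the real root subgroups. We use the following standard facts; see \cite[\S\S2--4]{Rou} and \cite[Ch.~8]{Mar}.

(a) A closed set $\Psi$ of negative roots defines a subgroup $U_\Psi\subset U$. As a scheme it is the product, in any order, of affine spaces indexed by $\Psi$. Ideals give normal subgroups, and $\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$ if $w\Psi$ is negative. By induction on height, for every $k$-algebra $R$ multiplication gives a bijection
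\begin{equation}\label{eq.normal}
U^{<0}(R)\times U(R[[\epsilon]])\to U(R((\epsilon))),
\end{equation}
where $U^{<0}(R)=\ker\bigl(U(R[\epsilon^{-1}])\to U(R)\bigr)$.

(b) We have $G(E)\subset\hat G(E)=\coprod_w U(E)\dot wA(E)U^+(E)$. An element $g$ of the \emph{big cell} $U(E)A(E)U^+(E)$ factors uniquely as $[g]_-[g]_0[g]_+$.

(c) We have $\hat G(L)=U(L)A(L)K_0$ and $G(L)=K_0A(L)U^+(L)$.

(d) For a dominant character $\chi$ let $V_\chi$ be the Weyl module over $k$, with highest weight vector $v_\chi$ and corresponding coordinate $v_\chi^*$. The group $\hat G$ acts on the restricted dual of $V_\chi$, and hence on the product $\hat V_\chi$ of the weight spaces. The ring $k[U]$ is the graded dual of the divided power enveloping algebra. In any given degree the latter agrees with $V_\chi$ for sufficiently regular $\chi$. So \emph{the coordinates of the vectors $uv_\chi$ span $k[U]$}.

The letter $\chi$ always denotes a dominant character. The valuation of a vector, covector or operator is the infimum of the valuations of its coordinates.

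Let $\hat K\subset\hat G(L)$ be the common stabilizer of the lattices $\hat V_\chi(\oo)$. By (d) we have $\hat K\cap U(L)A(L)=U(\oo)A(\oo)$, so $\hat K=U(\oo)K_0$. The group
\[
K=\hat K\cap G(L)=(U(\oo)\cap G(L))K_0
\]
is the fixer of the origin in the masure \cite[\S\S4--5]{Rou}, which is the group used in \cite{GR,BGR}. Put $\hat X=\hat G(L)/\hat K\supset X$. We write $x_0$ for the base-point and $x_\gamma$ for $\epsilon^\gamma x_0$.

\subsection{The functions $r$ and $\theta$}
Put $\Delta_\chi(g)=\pair{v_\chi^*}{gv_\chi}$. For regular $\chi$ the big cell is the locus $\Delta_\chi\ne0$. On it we have, for all $\chi$,
\begin{equation}\label{eq.gauss}
\chi([g]_0)=\Delta_\chi(g),\qquad [g]_-v_\chi=gv_\chi/\Delta_\chi(g).
\end{equation}
Thus $[g]_0$ and $[g]_-$ depend algebraically on $g$. Define coweights $r(g)$ and $\theta(g)$ by $g\in U(L)\epsilon^{r(g)}\hat K$ and $[g]_0\in\epsilon^{\theta(g)}A(\oo)$, so that
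\[
\pair{\chi}{r(g)}=\val(v_\chi^*g),\qquad \pair{\chi}{\theta(g)}=\val\Delta_\chi(g).
\]
An equation involving $\theta(g)$ includes the assertion that $g$ lies in the big cell.

An element $\kappa\in\hat K$ acts modulo $\epsilon$ like an element of some cell $U\dot wAU^+$ of $\hat G(\bar k)$. We call $w$ the \emph{type} of $\kappa$.

\begin{lemma}\label{lem.gauss}
\begin{enumerate}
\item Let $\kappa\in\hat K$. If $\Delta_\chi(\kappa)$ is a unit for one regular $\chi$, then all three factors of $\kappa$ lie in $\hat K$. For any $\kappa$ of type $w$ this hypothesis is satisfied by $\dot w^{-1}\kappa$, by $\kappa\dot w^{-1}$, and by $\kappa u$ for some $u\in U(\oo)$.
\item For $g$ in the big cell, $[g]_+\in K$ if and only if $\theta(g)=r(g)$. For any $g\in\hat G(L)$ there are $y\in W$ and $u\in U(\oo)$ with $\theta(g\dot y)=\theta(gu)=r(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If one regular $\Delta_\chi(\kappa)$ is a unit, then $\kappa$ has type $1$. So all $\Delta_\chi(\kappa)$ are units, and \eqref{eq.gauss} gives the first assertion. The claims involving $\dot w$ hold because $U$ and $U^+$ act by unitriangular matrices. The element $u$ exists because no non-zero covector over $\bar k$ vanishes on $U(\bar k)v_\chi$. For (2), write $g\in U(L)\epsilon^{r(g)}\kappa$ and apply (1).
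\end{proof}

\subsection{Double cosets}
For dominant $\mu$ put $\Omega_\mu=\hat K\epsilon^{-\mu}\hat K$. An element of $\Omega_\mu$ acts on $\hat V_\chi(L)$ with valuation exactly $-\pair{\chi}{\mu}$.

\begin{lemma}\label{lem.cartan}
\begin{enumerate}
\item If $h\in\kappa\epsilon^{-\mu}\hat K$ with $\kappa$ of type $w$, then there are $y\in W$ and $u\in U(\oo)$ with $\theta(\dot w^{-1}h\dot y)=\theta(\dot w^{-1}hu)=-\mu$.
\item Suppose that $\theta(h)=-\mu$. Then $h\in\Omega_\mu$ if and only if $[h]_-\in U(\oo)$ and $[h]_+\in K$. The last condition means that $\val(v_\chi^*h)\ge-\pair{\chi}{\mu}$ for all $\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Conjugation by $\epsilon^\mu$ maps $K\cap U^+(L)$ into itself, as one sees on matrix coefficients. So in (1) we have $\dot w^{-1}h\in U(\oo)\epsilon^{-\mu}\hat K$, and Lemma \ref{lem.gauss}(2) applies. Part (2) follows from the same lemma, from \eqref{eq.gauss}, and from the valuation of the elements of $\Omega_\mu$.
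\end{proof}

Taking inverses, we find
\begin{equation}\label{eq.KK}
\hat K\epsilon^\mu\hat K=K\epsilon^\mu\hat K.
\end{equation}
Define $\hat X_\mu(b)\subset\hat X$ by the condition $x^{-1}b\sigma(x)\in\hat K\epsilon^\mu\hat K$. By \eqref{eq.KK} we have $X_\mu(b)=X\cap\hat X_\mu(b)$.

\subsection{Dimensions of subsets of $\hat X$}\label{sub.dim}
Let $S=\Spec R$ be an irreducible affine variety over $\bar k$, or the perfection of one. A \emph{family} over $S$ is an element $g\in\hat G(R((\epsilon)))$. For $Z\subset\hat X$ we define $\dim Z$ as the supremum of $\dim S$ over all families for which $s\mapsto g(s)x_0$ is an injection $S(\bar k)\to Z$. This notion is invariant under translation. For reductive $G$ and locally closed $Z$ it is the usual dimension.

In a family, each covector $v_\chi^*g$ has finitely many non-zero coordinates. So $r(g(s))$ has a generic value $\gamma$, taken exactly on a dense open set $S^\circ$. Elsewhere $r(g(s))-\gamma$ is a non-negative combination of simple coroots. By Lemma \ref{lem.gauss}, $S^\circ$ is covered by open sets $\Spec R'$ on which $\theta(g\dot y)=\gamma$ for some $y$. On such a set \eqref{eq.gauss} and \eqref{eq.normal} give
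\begin{equation}\label{eq.generic}
g(s)x_0=\epsilon^\gamma u(s)x_0\quad\text{for a unique }u\in U^{<0}(R').
\end{equation}

\begin{lemma}\label{lem.purity}
The complement of $S^\circ$ is empty or of pure codimension $1$.
\end{lemma}
\begin{proof}
After shrinking and normalizing $S$, it is enough to show that $S^\circ=S$ when $S$ is normal and the complement has codimension at least $2$. The elements $u$ in \eqref{eq.generic} glue over $S^\circ$, and their coordinates extend to $S$. The matrix coefficients of $u^{-1}\epsilon^{-\gamma}g$ and of its inverse are integral on $S^\circ$, hence on $S$. So $r(g(s))=\gamma$ everywhere.
\end{proof}

\section{Intersections of $K$-orbits with $U(L)$- and $N(L)$-orbits}\label{sec.MV}

\subsection{Truncations of $P=MN$}\label{sub.P}
Let $M$ be a standard Levi subgroup of finite type. Let $N\subset U$ correspond to the negative roots outside $M$, and put $P=MN$. The \emph{degree} of a root $-\beta$, or of a weight $\chi-\beta$ of $V_\chi$, is the sum of the coefficients of $\beta$ outside $I_M$. Each degree contains finitely many roots and weights. The roots of degree $>n$ define a normal subgroup $N^{>n}$ of $P$. The quotients $P_n,U_n,N_n$ of $P,U,N$ by it are linear algebraic groups.

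By the Iwasawa decompositions of $\hat G$ and $M$ we have $\hat X=P(L)/P(\oo)$, whence maps
\[
\pi_n:\hat X\to X_n:=P_n(L)/P_n(\oo).
\]
Each $X_n$ is an ind-variety, and $P_n(L)\to X_n$ has Zariski local sections. We write $g_M$ for the $M$-component of $g$, and put $K_M=M(\oo)$ and $X^M=M(L)/K_M$.

\subsection{Admissible subsets}
We give bounded sets of $L$-points of an affine variety the Zariski topology in the Laurent coefficients of the coordinates. As in \cite[2.10, \S3]{GHKR}, a subset of $L^m$ is \emph{admissible} if it is bounded, locally closed and stable under a lattice, and dimensions are normalized by $\dim\oo^m=0$. This applies to $U_n(L)$ and $N_n(L)$. A set stable under $U_n(\oo)$ on either side has the same dimension as its quotient.

\subsection{Relative dimension of $\psi_w$}
Let $w\in W$, and take $n$ so large that $H_w:=\dot w^{-1}N^{>n}\dot w$ lies in $U$. Then $\mathbb A_w:=H_w\backslash U$ is a finite dimensional affine space, and we fix a splitting $U=H_w\times\mathbb A_w$. The formula
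\[
\psi_w(u)=[\dot wu]_-
\]
defines an isomorphism from the open set of $\mathbb A_w$ where it makes sense onto an open set of $U_n$. Its inverse is $u'\mapsto[\dot w^{-1}u']_-$.

\begin{lemma}\label{lem.jac}
Let $\cA\subset\mathbb A_w(\oo)$ be non-empty and admissible, and suppose that $\theta(\dot wu)=\vartheta$ on $\cA$. Then $\vartheta\in Q^\vee$, and $\psi_w$ maps $\cA$ homeomorphically onto an admissible set of dimension $\dim\cA+2\pair{\rho}{\vartheta}$.
\end{lemma}
\begin{proof}
Choose a reduced expression $w=s_{i_1}\cdots s_{i_l}$ and put $w_j=s_{i_1}\cdots s_{i_j}$. Then $H_{w_j}\subset U$. We may take $\dot w=\dot s_{i_1}\cdots\dot s_{i_l}$, so that $\psi_w$ is the composite of the birational maps $u\mapsto[\dot s_{i_j}u]_-$ from $\mathbb A_{w_j}$ to $\mathbb A_{w_{j-1}}$.

Put $i=i_j$ and write $u=u_1x_{-\alpha_i}(t_j)$, with $u_1$ in the subgroup given by the other negative roots. A calculation in $SL_2$ gives
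\[
[\dot s_iu]_-=\dot s_iu_1\dot s_i^{-1}\,x_{-\alpha_i}(\pm t_j^{-1}),\qquad [\dot s_iu]_0=\alpha_i^\vee(\pm t_j).
\]
Conjugation by $\dot s_i$ induces an isomorphism of affine spaces, which has constant Jacobian. Up to constants, therefore, the Jacobian of $\psi_w$ is $\prod t_j^{-2}$, while $[\dot wu]_0$ is $\prod\alpha_{i_j}^\vee(t_j)$. The points where the $t_j$ are defined and non-zero are $\epsilon$-adically dense in $\cA$. Hence $\vartheta\in Q^\vee$, and the Jacobian has valuation $-2\pair{\rho}{\vartheta}$ on $\cA$.

On $\cA$ and its image, $\psi_w$ and its inverse are given by polynomials divided by functions of constant valuation. So they are Zariski continuous and $\epsilon$-adically Lipschitz, and the image is admissible. By the change of variables formula over $\mathbb F_Q((\epsilon))$, the map $\psi_w$ multiplies volumes by $Q^{2\pair{\rho}{\vartheta}}$. The Lang-Weil estimates now give the dimension.
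\end{proof}

Length bounds like the following one appear in the affine case in \cite{BGKP}.

\begin{corollary}\label{cor.length}
Let $h\in\Omega_\mu$ and put $\vartheta=\mu+r(h)$. Then $\vartheta$ is a non-negative integral combination of simple coroots. Moreover $h\in\kappa\epsilon^{-\mu}\hat K$ for some $\kappa\in\hat K$ with $\theta(\kappa)=\vartheta$, and the type $w$ of $\kappa$ satisfies $\ell(w)\le2\pair{\rho}{\vartheta}$.
\end{corollary}
\begin{proof}
Write $h\in\kappa\epsilon^{-\mu}\hat K$ and choose $u_0\in U(\oo)$ with $\theta(\kappa\epsilon^{-\mu}u_0)=r(h)$. Replacing $\kappa$ by $\kappa\epsilon^{-\mu}u_0\epsilon^\mu\in\hat K$, we get $\theta(\kappa)=\vartheta$. In particular $\pair{\chi}{\vartheta}\ge0$ for all $\chi$.

Let $\cA$ consist of those $u\in\mathbb A_w(\oo)$ with $\theta(\dot wu)=\vartheta$ whose reduction lies in $H_w\backslash(U\cap\dot w^{-1}U\dot w)$. Then $\dim\cA\le-\ell(w)$. For each $\kappa'\in U(\oo)\kappa$, the set $\cA$ contains the image of $[\dot w^{-1}\kappa']_-$, and $\psi_w$ sends it to the image of $[\kappa']_-$. So $\psi_w(\cA)$ contains a coset of $U_n(\oo)$. The lemma gives $\vartheta\in Q^\vee$ and $0\le2\pair{\rho}{\vartheta}-\ell(w)$.
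\end{proof}

\subsection{Key proposition}
Fix a dominant $\mu$ and a class $\delta\in\Lambda_M$. Put
\[
\cY=\{g\in P(L)\cap\hat K\epsilon^\mu\hat K:\eta_M(g_M)=\delta\},
\]
and let $\cY_n$ be its image in $P_n(L)$.

\begin{proposition}\label{prop.key}
For all large $n$ the following hold.
\begin{enumerate}
\item $\cY_n$ is bounded and locally closed.
\item The fiber of $\cY\to\cY_n$ through $g$ is $gN^{>n}(\oo)$.
\item A family in $P_n$ with values in $\cY_n$ lifts, Zariski locally, to a family in $P$ with values in $\cY$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $g\in\cY$, with $g_M\in K_M\epsilon^\lambda K_M$ and $\lambda$ dominant for $M$. Corollary \ref{cor.length}, applied to a suitable element of $K_Mg^{-1}K_M$, gives $\pair{\rho}{\lambda}\le\pair{\rho}{\mu}$. Only finitely many $M$-dominant $\lambda$ in the class $\delta$ satisfy this. So $g_M$ is bounded. Each vector $g^{-1}g_Mv_\chi$ is then bounded uniformly in $g$, and hence $\cY_n$ is bounded. Moreover $r(g^{-1})$ takes finitely many values.

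By Corollary \ref{cor.length} and Lemma \ref{lem.cartan}, there is a finite set $W_0\subset W$ such that $\cY^{-1}$ is covered by the sets
\[
O_{w,y}=\{h\in P(L):\theta(\dot w^{-1}h\dot y)=-\mu\}\qquad(w\in W_0,\ y\in W).
\]
Take $n$ so large that $H_w\subset U$ for all $w\in W_0$. The covectors $v_\chi^*\dot w^{-1}h$ then depend only on the image $\bar h$ of $h$ in $P_n(L)$. So $O_{w,y}$ is the inverse image of a locally closed set $\bar O_{w,y}$. This set meets $\cY_n^{-1}$ in an open subset of the latter, since $\val\Delta_\chi\ge-\pair{\chi}{\mu}$ on $\Omega_\mu$.

Let $\bar h\in\bar O_{w,y}$. The map $h\mapsto[\dot w^{-1}h\dot y]_-$ identifies the lifts of $\bar h$ to $P(L)$ with the lifts to $U(L)$ of a point $a(\bar h)\in\mathbb A_w(L)$. By Lemma \ref{lem.cartan}(2), $\bar h$ lies in $\cY_n^{-1}$ if and only if
\begin{equation}\label{eq.closed}
a(\bar h)\in\mathbb A_w(\oo),\qquad \val(v_\chi^*\dot w^{-1}h)\ge-\pair{\chi}{\mu}\ \text{ for all }\chi,
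\end{equation}
and $\eta_M(h_M)=-\delta$. These conditions are closed in $\bar O_{w,y}$, which proves (1). When they hold, the lifts lying in $\cY^{-1}$ correspond to the lifts of $a(\bar h)$ to $U(\oo)$. These form one coset of $H_w(\oo)$, which proves (2). The splitting $U=H_w\times\mathbb A_w$ selects one of them algebraically, which proves (3).
\end{proof}

Thus $Y:=\cY/P(\oo)=\cY_n/P_n(\oo)$ is a variety defined over $k$. For $\gamma$ in the class $\delta$ it contains the subvariety $Y_\gamma=Kx_\mu\cap U(L)x_\gamma$.

\subsection{The Mirkovi\'c-Vilonen formula}
Let $Q$ be a power of $q$. Put $F'=\mathbb F_Q((\epsilon))$, and let $n_{\mu,\gamma}(Q)$ be the cardinality of $(K\cap G(F'))x_\mu\cap U(L)x_\gamma$. These numbers are finite, and up to normalization they are the coefficients of the Satake transform \cite[\S5]{GR}. Macdonald's formula \cite[Thm.~7.3]{BGR} reduces at $Q^{-1}=0$ to the Weyl-Kac formula, so that
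\begin{equation}\label{eq.mac}
\lim_{Q\to\infty}Q^{-\pair{\rho}{\mu-\gamma}}\,n_{\mu,\gamma}(Q)=m_\mu(\gamma).
\end{equation}
Bouthier and Vasserot \cite{BV} use this to find the dimension and the number of top dimensional components of $Y_\gamma$, whose finite type they prove by another method. We need a lower bound for every component. Cutting by successive divisors is the method of \cite{MV}, and is also used in \cite{BV}.

\begin{proposition}\label{prop.MV}
The variety $Y_\gamma$ has exactly $m_\mu(\gamma)$ irreducible components, each of dimension $\pair{\rho}{\mu-\gamma}$.
\end{proposition}
\begin{proof}
We have $Y_\gamma\cong U_n(\oo)\backslash\mathcal E$, where $\mathcal E=\{u'\in U_n(L):u'\epsilon^{-\gamma}\in\cY_n^{-1}\}$. The connected group $U_n(\oo)$ preserves each component of $Y_\gamma$. So, by Lemma \ref{lem.cartan}(1), each component of $\mathcal E$ meets one of the open subsets $\mathcal E_w$ ($w\in W_0$) on which $u'\epsilon^{-\gamma}\in\bar O_{w,1}$.

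Suppose that $\dot w^{-1}u'\epsilon^{-\gamma}=u\epsilon^{-\mu}a_0u^+$ with $a_0\in A(\oo)$ and $u^+\in U^+(L)$. Then $\dot wu\epsilon^{-\mu}=u'\epsilon^{-\gamma}(a_0u^+)^{-1}$. By Lemma \ref{lem.gauss}(2), $u^+\in K$ if and only if $r(\dot wu\epsilon^{-\mu})=-\gamma$. Therefore \eqref{eq.closed} says that $\mathcal E_w=\psi_w(\cA')$, where $\cA'$ is the open subset $\theta(\dot wu)=\mu-\gamma$ of the admissible set
\[
\cA=\{u\in\mathbb A_w(\oo):\mu+r(\dot wu\epsilon^{-\mu})=\mu-\gamma\}.
\]

We claim that each component $\mathcal C$ of $\cA$ has codimension at most $\pair{\rho}{\mu-\gamma}$. We may work in the affine space $S_0$ of points of $\mathbb A_w(\oo)$ whose coordinates are polynomials of degree below a large bound. Suppose that $S_j\supset\mathcal C$ is closed and irreducible. If the generic value of $r(\dot wu\epsilon^{-\mu})$ on $S_j$ is $-\gamma$, then $\mathcal C$ is dense in $S_j$. Otherwise Lemma \ref{lem.purity} gives an irreducible divisor $S_{j+1}\supset\mathcal C$ on which the generic value is larger. By Corollary \ref{cor.length} the numbers $\pair{\rho}{\mu+r(\dot wu\epsilon^{-\mu})}$ are non-negative integers. So the process stops within $\pair{\rho}{\mu-\gamma}$ steps, proving the claim. Lemma \ref{lem.jac} now shows that every component of $Y_\gamma$ has dimension at least $\pair{\rho}{\mu-\gamma}$.

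By \eqref{eq.normal}, an $\mathbb F_Q$-point of $Y_\gamma$ is $gx_0$ with $g\in\epsilon^\gamma U(F')$. If $g^{-1}\in O_{w,y}$, this point equals $\dot y[\dot w^{-1}g^{-1}\dot y]_+^{-1}x_\mu$, which lies in $(K\cap G(F'))x_\mu$. Hence $\#Y_\gamma(\mathbb F_Q)=n_{\mu,\gamma}(Q)$. We conclude by \eqref{eq.mac} and the Lang-Weil estimates.
\end{proof}

\subsection{Intersections with $N(L)$-orbits}\label{sub.E}
For $M$-dominant $\lambda$ in the class $\delta$, let $E_\lambda$ be the fiber over $x_\lambda$ of the $K_M$-equivariant morphism $Y\to X^M$. Since $E_\lambda\subset Y_\lambda$, its dimension is at most $\pair{\rho}{\mu-\lambda}$. We call a component of exactly this dimension \emph{full}, and write $a_\lambda$ for the number of full components. Count the points of $Y_\gamma$ along the fibers of $Y\to X^M$, and use \eqref{eq.mac} for $G$ and for $M$. For $\gamma$ in the class $\delta$ this gives
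\begin{equation}\label{eq.branch}
m_\mu(\gamma)=\sum_\lambda a_\lambda\,m^M_\lambda(\gamma).
\end{equation}

\section{Weights and Newton points}

\subsection{Two lemmas on weights}
For $\Sigma\subset I$, let $\Sigma^\perp$ be the set of vertices of the Dynkin diagram that are neither in $\Sigma$ nor adjacent to it. For dominant $\gamma$, let $I_\infty(\gamma)$ be the union of those connected components of $\{i:\pair{\alpha_i}{\gamma}=0\}$ that are not of finite type. It is empty exactly when $\gamma$ is spherical.

For dominant $\mu$, write $\gamma\preceq\mu$ if $\mu-\gamma$ is a non-negative rational combination of simple coroots, and each connected component of its support contains a vertex $i$ with $\pair{\alpha_i}{\mu}>0$. The weights of $\mu$ lie in $\mu+Q^\vee$ and in the convex hull of $W\mu$, and they satisfy $\gamma\preceq\mu$ \cite[11.2, 11.3]{Kac}. The last condition is convex, so it holds for all rational points of the convex hull.

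\begin{lemma}\label{lem.supp}
Let $\gamma\preceq\mu$, and let $\Sigma\subset I$ be connected and not of finite type. If $\pair{\alpha_i}{\gamma}\le0$ for all $i\in\Sigma$, then $\pair{\alpha_i}{\mu}=0$ for all $i\in\Sigma$, and $\supp(\mu-\gamma)\subset\Sigma^\perp$.
\end{lemma}
\begin{proof}
Write $\mu-\gamma=\beta+\beta'$, with $\beta$ supported in $\Sigma$ and $\beta'$ outside it. For $i\in\Sigma$,
\[
\pair{\alpha_i}{\beta}=\pair{\alpha_i}{\mu}-\pair{\alpha_i}{\gamma}-\pair{\alpha_i}{\beta'}
\]
is a sum of three non-negative terms. By \cite[Thm.~4.3]{Kac} the left sides vanish, and so each term does. Thus $\beta'$ is supported in $\Sigma^\perp$, and the definition of $\preceq$ forces $\beta=0$.
\end{proof}

For reductive groups the next lemma is Gashi's theorem \cite{Gas}.

\begin{lemma}\label{lem.mazur}
Let $\delta\in\Lambda_M$ be congruent to $\mu$ modulo $Q^\vee$. Suppose that its $W_M$-average $\nu$ is dominant and that $\nu\preceq\mu$. Then $\delta$ contains a weight of $\mu$.
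\end{lemma}
\begin{proof}
For a weight $\gamma$ of $\mu$, the coefficients of $\gamma-\nu$ outside $I_M$ are integers. They are non-negative for $\gamma=\mu$. Choose $\gamma$ so that they are non-negative with the least possible sum, and let $D\subset I\setminus I_M$ be the set where they are positive. We must show that $D$ is empty.

If $i\in D$ and $\gamma'\in W_M\gamma$, then $\gamma'-\alpha_i^\vee$ is not a weight, so $\pair{\alpha_i}{\gamma'}\le0$. Hence the $W_M$-average $\bar\gamma\preceq\mu$ of $\gamma$ satisfies $\pair{\alpha_i}{\bar\gamma}\le0$ on $I_M\cup D$. So does $\bar\gamma-\nu$, which is a non-negative combination of simple coroots with support between $D$ and $I_M\cup D$. A connected component $\Sigma$ of $I_M\cup D$ meeting $D$ is therefore not of finite type. By Lemma \ref{lem.supp}, $\mu$ vanishes on $\Sigma$ and $\supp(\mu-\bar\gamma)\subset\Sigma^\perp$. Then $\supp(\mu-\nu)$ has a connected component inside $\Sigma$, contradicting $\nu\preceq\mu$.
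\end{proof}

\subsection{Choice of $b$ and $M$}\label{sub.norm}
Let $b\in M(L)$ be basic, and from now on take $\delta=\eta_M(b)$. For $p\in P(L)$, the point $px_0$ lies in $\hat X_\mu(b)$ exactly when $p^{-1}b\sigma(p)\in\cY$. If there is such a point, then $\delta$ contains a weight of $\mu$ by Proposition \ref{prop.MV}. So the conditions in Theorem \ref{thm.main}(1) are necessary. We assume them until the end of section \ref{sec.red}.

Choose $w$ with $w\nu$ dominant. The parabolic subgroup $wW_Mw^{-1}$ lies in the stabilizer of $w\nu$, so it is conjugate within that stabilizer to a standard one. We may thus choose $w$ to carry the simple roots of $M$ to simple roots. Conjugation by $\dot w$ replaces $\lambda_b$ by $w\lambda_b$ and preserves the defect. So we may assume that $\nu$ is dominant.

Put $I'=I_\infty(\nu)^\perp$. By Lemma \ref{lem.supp}, $\mu-\nu$ is supported in $I'$. Since $\mu-\lambda_b\in Q^\vee$, it follows that $\nu-\lambda_b$ is supported in $I_M\cap I'$. Let $z$ be a Coxeter element for $I_M\cap I'$. Then $\epsilon^{\lambda_b}\dot z$ has the same Newton point and Kottwitz invariant as $b$. By \cite{Kot85} we may take
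\begin{equation}\label{eq.decent}
b=\epsilon^{\lambda_b}\dot z,\qquad\text{so that}\qquad (b\sigma)^e=\epsilon^{e\nu}\sigma^e\ \text{ for some }e\ge1.
\end{equation}
Finally we replace $I_M$ by $\{i\in I':\pair{\alpha_i}{\nu}=0\}$. This does not change $\lambda_b$. Nor does it change the defect, which is the same in a reductive group and in its Levi subgroups \cite[proof of 5.8.1]{GHKR}. Put
\[
d=\pair{\rho}{\mu-\nu}-\tfrac12\defect(b).
\]

\section{The set $\hat X_\mu(b)$ for spherical Newton points}\label{sec.sph}

In this section and the next, $\nu$ is spherical. Thus $M$ is its centralizer.

\subsection{Review of the reductive case}
Let $\lambda$ be $M$-dominant in the class $\delta$. Put $\rho_\lambda=\pair{\rho}{\lambda-\nu}$, so that $\dim K_Mx_\lambda=2\rho_\lambda$. We use the following results about the basic element $b\in M(L)$.

(R1) $X^M_\lambda(b)$ is non-empty and equidimensional of dimension $\rho_\lambda-\frac12\defect(b)$, and finite unions of these varieties are locally of finite type \cite{KR,GHKR,Vie06,HV11}.

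(R2) $J(F)$ has $m^M_\lambda(\lambda_b)$ orbits on its irreducible components \cite{Nie,ZZ}.

(R3) On a bounded subset of $M(L)$, being $\sigma$-conjugate to $b$ is a closed condition that depends only on the coset modulo a fixed congruence subgroup. In $K_M\epsilon^\lambda K_M$ it has codimension $\rho_\lambda+\frac12\defect(b)$. In any family over an irreducible variety whose generic member lies in that double coset, each component of the locus that it defines has at most this codimension \cite{HV11,Vie13}.

\subsection{The Lang map}
Let $g=p^{-1}b\sigma(p)$ with $p\in P(L)$. For $u\in N(L)$ put $\tau_g(u)=\sigma^{-1}(g^{-1}ug)$ and $f_g(u)=\tau_g(u)^{-1}u$, so that
\[
u^{-1}g\sigma(u)=g\,\sigma(f_g(u)).
\]

\begin{lemma}\label{lem.lang}
For every perfect $\bar k$-algebra $R$, the map $f_g$ is bijective on $N(R((\epsilon)))$ and on $N_n(R((\epsilon)))$, with inverse
\begin{equation}\label{eq.inverse}
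y\mapsto\lim_{j\to\infty}\tau_g^j(y)\cdots\tau_g(y)\,y.
\end{equation}
If $\cA\subset N_n(L)$ is admissible, then $f_g^{-1}\cA$ is admissible, homeomorphic to $\cA$, and of the same dimension.
\end{lemma}
\begin{proof}
The automorphism $\tau=\tau_g$ is conjugate to $\tau_b$. By \eqref{eq.decent}, $\tau_b^e$ acts on a coordinate of weight $-\beta$ by $\epsilon^{e\pair{\beta}{\nu}}\sigma^{-e}$, and $\pair{\beta}{\nu}>0$. So $\tau^j\to1$ uniformly on bounded subsets of $N_n(R((\epsilon)))$. This gives the first assertion.

Choose an admissible subgroup $\Gamma_1$ containing all $\tau^j\cA$ ($j\ge0$), and an admissible normal subgroup $\Gamma_2\subset\Gamma_1$ stabilizing $\cA$. Replace each $\Gamma_i$ by $\bigcap_{j\ge0}\tau^{-j}\Gamma_i$, which is a finite intersection. Then $\tau$ induces a nilpotent endomorphism of the perfection of $\Gamma_1/\Gamma_2$. So $f_g$ and \eqref{eq.inverse} induce mutually inverse morphisms of this perfect variety, and the second assertion follows.
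\end{proof}

Writing $p=um$ and applying the lemma to $g=b$, we obtain a bijection
\begin{equation}\label{eq.bij}
P(R((\epsilon)))\to\{(m,g):g_M=m^{-1}b\sigma(m)\},\qquad p\mapsto(p_M,\,p^{-1}b\sigma(p)).
\end{equation}
Here $m$ and $g$ are $R((\epsilon))$-points of $M$ and $P$. The same holds for $P_n$.

\subsection{Passage to a finite level}
Let $n$ be as in Proposition \ref{prop.key}, and consider the locally closed set
\[
Z_n=\{p\in P_n(L)/P_n(\oo):p^{-1}b\sigma(p)\in\cY_n\}.
\]
It maps to a finite union of varieties $X^M_\lambda(b)$. By Lemma \ref{lem.lang}, bounded subsets of $X^M$ have bounded inverse images in $Z_n$. So $Z_n$ is locally of finite type.

\begin{proposition}\label{prop.level}
The map $\pi_n:\hat X_\mu(b)\to Z_n$ is bijective, the morphism $Z_{n+1}\to Z_n$ is an isomorphism on perfections, and $\dim\hat X_\mu(b)=\dim Z_n$.
\end{proposition}
\begin{proof}
Two points with the same image can be written as $px_0$ and $pux_0$ with $u\in N^{>n}(L)$. Put $g=p^{-1}b\sigma(p)$. Proposition \ref{prop.key}(2) gives $f_g(u)\in N^{>n}(\oo)$. Since $N^{>n}(\oo)g\subset\cY$, it also shows that $\tau_g$ maps $N^{>n}(\oo)$ into itself. So $u\in N^{>n}(\oo)$ by \eqref{eq.inverse}, and $\pi_n$ is injective.

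Locally on $Z_n$ choose a representative $\bar p$, and lift $\bar p^{-1}b\sigma(\bar p)$ to a family $g$ with values in $\cY$. Over the perfection, \eqref{eq.bij} produces a lift $p$ of $\bar p$ with $p^{-1}b\sigma(p)=g$. This proves surjectivity, gives the inverse of $Z_{n+1}\to Z_n$, and shows that $\dim\hat X_\mu(b)\ge\dim Z_n$. Conversely, by \eqref{eq.generic}, an injective family in $\hat X_\mu(b)$ yields an injective morphism from a dense open subset of its base to $Z_n$.
\end{proof}

\subsection{Components of top dimension}
Let $C$ be an irreducible component of one of the varieties $E_\lambda$. The stabilizer in $P_n(\oo)$ of $x_\lambda\in X^M$ is connected, so it preserves $C$. Let $\cY_C\subset\cY_n$ be the inverse image of $K_MC\subset Y$. It is stable under $P_n(\oo)$ on both sides, and it is a Zariski locally trivial bundle over $K_M\epsilon^\lambda K_M$. Define $Z_C\subset Z_n$ by the condition $p^{-1}b\sigma(p)\in\cY_C$. These finitely many locally closed sets cover $Z_n$.

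\begin{proposition}\label{prop.top}
The scheme $Z_n$ is non-empty of dimension $d$, and $J(F)$ has $m_\mu(\lambda_b)$ orbits on its $d$-dimensional irreducible components.
\end{proposition}
\begin{proof}
Consider $Z_C\to X^M_\lambda(b)$. Let $mx_0\in X^M_\lambda(b)$ and $g=m^{-1}b\sigma(m)$. The fiber over $mx_0$ is $f_g^{-1}\cA/N_n(\oo)$, where $\cA=\{y\in N_n(L):g\sigma(y)\in\cY_C\}$. Up to Frobenius, $\cA/N_n(\oo)$ is a translate of $C$. By Lemma \ref{lem.lang} the fiber is irreducible of dimension $\dim C$.

By \eqref{eq.bij} and the local triviality of $\cY_C$, our map has, after perfection, a local section through every point. So it is open, and it induces a $J(F)$-equivariant bijection on irreducible components. By (R1), $Z_C$ is equidimensional, and
\begin{equation}\label{eq.ZC}
\dim Z_C=\dim C+\rho_\lambda-\tfrac12\defect(b)\le d,
\end{equation}
with equality exactly when $C$ is full. Full components exist, by Lemma \ref{lem.mazur} and \eqref{eq.branch}. Different full components give different components of $Z_n$, as one sees on fibers. By (R2) and \eqref{eq.branch}, the number of orbits is $\sum_\lambda a_\lambda m^M_\lambda(\lambda_b)=m_\mu(\lambda_b)$.
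\end{proof}

\subsection{Equidimensionality}
We first recall Dwork's trick; compare \cite{HV11}.

\begin{lemma}\label{lem.dwork}
Let $R=\bar k[[t]]$ and $g\in M(R((\epsilon)))$. Suppose that $g(0)=m^{-1}b\sigma(m)$, and that the geometric generic fiber of $g$ is $\sigma$-conjugate to $b$. Then $g=\tilde m^{-1}b\sigma(\tilde m)$ for some $\tilde m\in M(R((\epsilon)))$ with $\tilde m(0)=m$.
\end{lemma}
\begin{proof}
Put $m_j=(b\sigma)^jm(g\sigma)^{-j}\in M(R((\epsilon)))$. Then $m_{j+1}=b\sigma(m_j)g^{-1}$, so $m_{j+1}\equiv m_j$ modulo $t^{q^j}$. At the geometric generic point write $g=c^{-1}b\sigma(c)$. Then $m_j=(b\sigma)^jmc^{-1}(b\sigma)^{-j}c$. This has poles of bounded order, because $\epsilon^{e\nu}$ is central in $M$. So the $m_j$ converge coefficientwise in $M(R((\epsilon)))$, and we take $\tilde m$ to be the limit.
\end{proof}

\begin{proposition}\label{prop.equi}
The scheme $Z_n$ is equidimensional.
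\end{proposition}
\begin{proof}
Let $\cB\subset\cY_n$ be the locus where $g_M$ is $\sigma$-conjugate to $b$. By (R3) it is closed, and stable on the right under a congruence subgroup $\Gamma$ of $P_n(\oo)$. We measure dimensions in the variety $\cY_n/\Gamma$, subtracting $\dim P_n(\oo)/\Gamma$.

A component $D$ of $Y$ is $K_M$-stable. So its generic point maps to the generic point of some orbit $K_Mx_\lambda$. It therefore lies in $Y_{w_M\lambda}$, where $w_M$ is the longest element of $W_M$. Proposition \ref{prop.MV} gives
\[
\dim D=\pair{\rho}{\mu-w_M\lambda}=\pair{\rho}{\mu-\nu}+\rho_\lambda.
\]
Applying (R3) to the inverse images of the components $D$, we see that every component of $\cB$ has dimension at least $d$. On the other hand, again by (R3),
\[
\dim(\cB\cap\cY_C)=\dim C+2\rho_\lambda-\bigl(\rho_\lambda+\tfrac12\defect(b)\bigr).
\]
This is the number in \eqref{eq.ZC}, and it is less than $d$ unless $C$ is full. Hence the sets $\cB\cap\cY_C$ with $C$ full have dense union in $\cB$.

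Now let $p$ represent a point of $Z_n$. We can find $g\in P_n(\bar k[[t]]((\epsilon)))$ with special point $p^{-1}b\sigma(p)$ and with generic point in $\cB\cap\cY_C$ for some full $C$. By Lemma \ref{lem.dwork} and \eqref{eq.bij}, over the perfection of $\bar k[[t]]$ we have $g=\tilde p^{-1}b\sigma(\tilde p)$ with $\tilde p(0)=p$. So our point lies in the closure of $Z_C$, which is equidimensional of dimension $d$.
\end{proof}

\section{Comparison of $\hat X_\mu(b)$ with $X_\mu(b)$}\label{sec.min}

\subsection{The operator $T$}
The limit \eqref{eq.inverse} is taken one degree at a time, and it need not lie in $G(L)$. We show that it nevertheless gives points of $X$. The argument is modeled on the theory of completely continuous operators \cite{Ser}.

Let $mux_0\in\hat X_\mu(b)$, with $m\in M(L)$ and $u\in N(L)$. Put $b'=m^{-1}b\sigma(m)$ and $g=u^{-1}b'\sigma(u)$, and define
\[
T_0=(b'\sigma)^{-1},\qquad T=(g\sigma)^{-1}=u^{-1}T_0u.
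\]
The union of the double cosets $K\epsilon^\gamma K$ with $\gamma$ dominant is a semigroup \cite[\S\S1, 3]{GR}. So \eqref{eq.KK} gives dominant coweights $\mu_j$ with $(g\sigma)^j\in\hat K\epsilon^{\mu_j}\hat K\sigma^j$. We have
\begin{equation}\label{eq.muj}
s\nu\preceq\mu_s,\qquad \mu_{js}\preceq j\mu_s\qquad(j,s\ge1).
\end{equation}
Indeed, Proposition \ref{prop.MV} shows that the class $s\delta$ contains a weight of $\mu_s$. Together with the Iwasawa decomposition, it also shows that $\mu_{js}$ is a sum of $j$ weights of $\mu_s$.

Let $\cV\subset\hat V_\chi(L)$ be the Banach space of vectors with bounded coordinates, and let $\cV^{\ge l}$ consist of those supported in degrees $\ge l$. Then $T^j$ acts on $\cV$ with valuation $-\pair{\chi}{\mu_j}$. The operator $T$ preserves the filtration, and it acts on the finite dimensional graded pieces as $T_0$. By \eqref{eq.decent}, on the part of a graded piece where the weights pair with $\nu$ to give $c$, we have
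\begin{equation}\label{eq.slope}
\val(T_0^jv)=\val(v)-jc+O(1)\qquad(j\in\mathbb Z).
\end{equation}
Here $c=\pair{\chi}{\nu}$ in degree $0$, and $c<\pair{\chi}{\nu}$ in positive degrees.

\begin{lemma}\label{lem.compact}
Some $\mu_s$ is spherical.
\end{lemma}
\begin{proof}
Choose $s$ so that $\Sigma=I_\infty(\mu_s)$ has the fewest elements. By \eqref{eq.muj} and Lemma \ref{lem.supp} we have $I_\infty(\mu_{js})\subset\Sigma$. So equality holds, and $j\mu_s-\mu_{js}$ is supported in $\Sigma^\perp$.

Let $i\notin\Sigma$ be adjacent to $\Sigma$. Then $\pair{\alpha_i}{\mu_s}>0$. Take $\chi$ positive on $\alpha_i^\vee$ and zero on the other simple coroots, and put $T'=\epsilon^{\pair{\chi}{\mu_s}}T^s$. Every power of $T'$ has valuation $0$. The reduction of $T'$ modulo $\epsilon$ has rank one, because every weight $\chi-\beta\ne\chi$ of $V_\chi$ involves $\alpha_i$. So the reduction acts bijectively on its image line. Looking at the first degree in which this line has a non-zero component, we find a graded piece on which $T'$ is not topologically nilpotent. By \eqref{eq.slope} this forces $\pair{\chi}{\mu_s-s\nu}=0$.

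Thus $\supp(\mu_s-s\nu)$ contains no such vertex $i$. Since $s\nu\preceq\mu_s$, it cannot meet $\Sigma$ either. Therefore $\nu$ vanishes on $\Sigma$. As $\nu$ is spherical, $\Sigma$ is empty.
\end{proof}

\subsection{Convergence}

\begin{proposition}\label{prop.min}
There is an equality $\hat X_\mu(b)=X_\mu(b)$.
\end{proposition}
\begin{proof}
We must show that $u^{-1}\in\hat KG(L)$. Put
\[
h_j=T^jT_0^{-j}=u^{-1}\tau_{b'}^j(u)\in N(L).
\]
Then $h_j\to u^{-1}$ in each coordinate. By \eqref{eq.KK} we have $h_j\in\Omega_{\mu_j}M(L)\subset\hat KG(L)$. Fix a regular $\chi$.

\emph{Claim.} The vectors $h_jv_\chi$ converge in $\cV$.

Take $\mu_s$ spherical. Only finitely many weights $\chi-\beta$ of $V_\chi$ have $\pair{\beta}{\mu_s}$ below a given bound. So for every $a$ the image of $T^s\hat V_\chi(\oo)$ in $\cV/\epsilon^a\hat V_\chi(\oo)$ has finite length. The images of the modules $T^s(\hat V_\chi(\oo)\cap\cV^{\ge l})$ in it decrease and have zero intersection. Hence they vanish for large $l$. In other words, the valuation of $T^s$ on $\cV^{\ge l}$ tends to infinity with $l$.

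Combine this, for one large $l$, with \eqref{eq.slope} in degrees $1,\dots,l-1$. Since $T$ is bounded and block triangular, we get $c_1>0$ and $c_2$ such that
\[
\val(T^jv)\ge\val(v)-j\pair{\chi}{\nu}+jc_1-c_2\qquad(v\in\cV^{\ge1},\ j\ge0).
\]
Now $(h_{j+1}-h_j)v_\chi=T^j(h_1-1)T_0^{-j}v_\chi$. The vector $(h_1-1)T_0^{-j}v_\chi$ lies in $\cV^{\ge1}$ and has valuation at least $j\pair{\chi}{\nu}-O(1)$. So the differences tend to $0$, proving the claim.

The limit is $u^{-1}v_\chi$. Choose $j_0$ such that $\val(h_jv_\chi-u^{-1}v_\chi)>\val(u^{-1}v_\chi)$ for $j\ge j_0$. Write $h_j\in\kappa_jA(L)U^+(L)$ with $\kappa_j\in\hat K$, and let $w$ be the type of $\kappa_{j_0}$. The valuation of $h_{j_0}v_\chi$ is attained at the weight $w\chi$. So the same is true of $h_jv_\chi$ for $j\ge j_0$, and of $u^{-1}v_\chi$. Hence $\Delta_\chi(\dot w^{-1}\kappa_j)$ is a unit, and Lemma \ref{lem.gauss} gives
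\[
[\dot w^{-1}h_j]_-=[\dot w^{-1}\kappa_j]_-\in U(\oo).
\]
Moreover $\dot w^{-1}u^{-1}$ lies in the big cell. Passing to the limit coordinatewise in \eqref{eq.gauss}, for all dominant characters, we get $[\dot w^{-1}u^{-1}]_-\in U(\oo)$. Thus $u^{-1}\in\dot wU(\oo)A(L)U^+(L)\subset\hat KG(L)$.
\end{proof}

Propositions \ref{prop.level}, \ref{prop.top}, \ref{prop.equi} and \ref{prop.min} prove Theorem \ref{thm.main} when $\nu$ is spherical.

\section{Reduction step for general Newton points}\label{sec.red}

\subsection{Notation related to $G'$}
We return to the setting of \ref{sub.norm}. Let $G'\supset M$ be the Levi subgroup with vertex set $I'$. We mark the objects attached to it with a prime. The Iwasawa decomposition gives $\hat K'=\hat K\cap\hat G'(L)$. For $G'$ the coweight $\nu$ is spherical, we have $\nu\preceq\mu$, and $\mu-\lambda_b$ lies in the coroot lattice. This is all that sections \ref{sec.sph} and \ref{sec.min} used. So $X^{G'}_\mu(b)=\hat X^{G'}_\mu(b)$ is non-empty of dimension $d$.

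Let $U_\infty\subset U$ correspond to the roots supported in $I_\infty(\nu)$. Let $H\subset U$ correspond to the roots not supported in $I_\infty(\nu)\cup I'$. Then $U=(U'\times U_\infty)\ltimes H$. The group $\hat G'$ normalizes $H$ and $H_1:=U_\infty H$, and no root of $H$ vanishes on $\nu$.

\begin{lemma}\label{lem.HN}
We have $\cY=\cY'H_1(\oo)$.
\end{lemma}
\begin{proof}
One inclusion is clear. Let $h\in\cY^{-1}$, and write $h=h_1h'$ with $h_1\in H_1(L)$ and $h'\in P'(L)$. Take $\kappa$ and $w$ as in Corollary \ref{cor.length}, and $y$ as in Lemma \ref{lem.cartan}. Let $\chi$ have stabilizer $W'$. Since $\theta(\kappa)=\mu+r(h)$ is supported in $I'$, the element $\Delta_\chi(\kappa)$ is a unit. So $w\in W'$. Then $v_\chi^*\dot w^{-1}h$ is a multiple of $v_\chi^*$, and $\Delta_\chi(\dot w^{-1}h\dot y)\ne0$ gives $y\in W'$.

Now $\dot w^{-1}h'\dot y$ lies in the big cell of $\hat G'(L)$. It has the same factors $[\ ]_0$ and $[\ ]_+$ as $\dot w^{-1}h\dot y$, and
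\[
[\dot w^{-1}h\dot y]_-=(\dot w^{-1}h_1\dot w)\,[\dot w^{-1}h'\dot y]_-.
\]
The left side is integral, so both factors on the right are integral. Lemma \ref{lem.cartan}(2) gives $h'\in\Omega'_\mu$, and we have $h_1\in H_1(\oo)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm.main}}
What follows is a Hodge-Newton decomposition; compare \cite{Kot03}. Every point of $\hat X$ has the form $x=pu_1u_2x_0$, with $p\in\epsilon^\gamma U'(L)$ for some $\gamma$, $u_1\in U_\infty^{<0}(\bar k)$ and $u_2\in H(L)$. The point $x$ determines $px_0$ and $u_1$.

The element $g=p^{-1}b\sigma(p)$ centralizes $U_\infty$, by \eqref{eq.decent} and because $\nu-\lambda_b$ is supported in $I'$. So Lemma \ref{lem.HN} shows that $x\in\hat X_\mu(b)$ if and only if
\[
g\in\cY',\qquad \sigma(u_1)=u_1,\qquad f_g(u_2)\in H(\oo).
\]
On $H(L)$ the map $\tau_g$ is contracting, and if $g\in\cY'$ it maps $H(\oo)$ into itself. By \eqref{eq.inverse} the last condition then says that $u_2\in H(\oo)$. Thus
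\[
\hat X_\mu(b)\cong X^{G'}_\mu(b)\times U_\infty^{<0}(k).
\]
Here $p$ can be chosen in $G'(L)$. So $x\in X$ exactly when $u_1x_0\in X$, and
\[
X_\mu(b)\cong X^{G'}_\mu(b)\times\{u_1\in U_\infty^{<0}(k):u_1x_0\in X\}.
\]
The second factor contains $1$. It is discrete: in a family of the form \eqref{eq.generic}, the coordinates of $u_1$ are regular functions with values in the finite field $k$, so they are constant. In particular $\dim X_\mu(b)=\dim X^{G'}_\mu(b)=d$. This completes the proof of Theorem \ref{thm.main}. \qed

\section{Weyl group elements of infinite order}

\subsection{An orbit of commuting root subgroups}
Roots that change sign along an orbit are a standard tool for infinite Coxeter groups; see \cite{Kra}.

\begin{lemma}\label{lem.odd}
Let $w\in W$ have infinite order. There is a real root $\beta$ such that $w^j\beta$ is positive for $j\gg0$, negative for $j\ll0$, and such that the root subgroups of the roots $w^j\beta$ commute with each other.
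\end{lemma}
\begin{proof}
Let $\Psi$ be the set of roots with the two sign properties; they are necessarily real. The element $w$ changes the sign of only $2\ell(w)$ roots. So only finitely many orbits of $w$ contain roots of both signs, and along an infinite orbit the sign changes finitely often. In particular $\Psi$ is a finite union of orbits. If $\Psi$ were empty, then in each orbit all but finitely many roots would have the same sign. Then $\ell(w^j)$ would be bounded, which is impossible.

Suppose that for every $\beta\in\Psi$ some $\beta+w^j\beta$ is a root. That root lies in $\Psi$. Iterating until an orbit repeats, we find $\beta\in\Psi$ with $\beta=w^{a_1}\beta+\dots+w^{a_l}\beta$ and $l\ge2$. Then $|\hgt(w^{j+a_1}\beta)|<|\hgt(w^j\beta)|$ for all large $|j|$. This gives an infinite descent, whatever the sign of $a_1$.

So there is $\beta\in\Psi$ for which no $w^i\beta+w^j\beta$ is a root. Any two elements of $\Psi$ form a prenilpotent pair, so Tits's commutation relations show that the root subgroups commute.
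\end{proof}

\subsection{Proof of Theorem \ref{thm.inf}}
Put $b=\epsilon^\mu\dot w$. If $w$ has finite order, it is conjugate into a finite standard parabolic subgroup of $W$, and Theorem \ref{thm.main} applies.

Otherwise take $\beta$ as in Lemma \ref{lem.odd}. For $a\in L$ and $j\in\mathbb Z$ put
\[
u_j(a)=(b\sigma)^jx_\beta(a)(b\sigma)^{-j}=x_{w^j\beta}\bigl(c_j\epsilon^{e_j}\sigma^j(a)\bigr).
\]
Here $c_j\in k^\times$ and $e_j-e_{j-1}=\pair{w^j\beta}{\mu}$. Only finitely many roots vanish on $\mu$, so $e_j\to+\infty$ as $|j|\to\infty$.

Fix $l\ge1$, and let $a$ run through $\epsilon^{-l}\bar k\oplus\dots\oplus\epsilon^{-1}\bar k$. Choose $m$ such that $u_j(a)\in K$ for all these $a$ and all $|j|\ge m$. Put $y(a)=\prod_{|j|\le m}u_j(a)$. Since the factors commute,
\[
y(a)^{-1}b\,\sigma(y(a))=u_{-m}(a)^{-1}u_{m+1}(a)\,b\in K\epsilon^\mu K.
\]
Thus $y$ is a family over the perfection of affine $l$-space, with $y(a)x_0\in X_\mu(b)$.

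The map $y$ is a homomorphism. If $y(a)\in K$, conjugate by a power of $\dot w$ that makes all the roots involved negative. By \ref{sub.not}(a) each factor is then integral, and so $a=0$. The family is therefore injective, and $\dim X_\mu(b)\ge l$ for every $l$. \qed

\end{document}
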